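\documentclass[reqno,10pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Hess}{\nabla^2}
\newcommand{\dd}{\mathrm d}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\trho}{\tilde\rho}
\newcommand{\jinv}{\mathrm{inv}}
\newcommand{\janti}{\mathrm{anti}}

\begin{document}

\title[Singularity models of the symplectic curvature flow]
{K\"ahlerity of singularity models of the symplectic curvature flow in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

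\begin{abstract}
In this paper, we prove that the finite-time singularity models of the Streets--Tian symplectic curvature flow on a closed four-manifold are K\"ahler, provided that either the Hermitian scalar curvature stays bounded from below or the initial structure is close to a K\"ahler one. Under the same assumptions, the Nijenhuis tensor stays bounded in $L^5$ and the flow does not collapse locally. The proof rests on two monotonicity formulas, one of which extends Perelman's entropy formula to this flow. As an application, every Type-I singularity of such a solution has a shrinking K\"ahler--Ricci soliton as a model and occurs exactly at the time predicted by cohomology.
\end{abstract}

\maketitle

\section{Introduction}

An {\em almost-K\"ahler structure} $(g,J,\omega)$ consists of a Riemannian metric, an orthogonal almost complex structure and a symplectic form, related by $\omega=g(J\cdot,\cdot)$. Its failure to be K\"ahler is measured by the {\em torsion} $\nabla\omega$, which carries the same information as the Nijenhuis tensor. The canonical Hermitian connection $\nabla-\frac12J\nabla J$ has a closed Ricci form $\trho$, which represents $2\pi c_1$. The {\em Hermitian scalar curvature} $s=2\langle\trho,\omega\rangle$ is related to the Riemannian scalar curvature $R$ by
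\begin{equation*}
	s=R+q,\qquad q:=\tfrac12|\nabla\omega|^2 .
\end{equation*}

A central problem of the subject is to decide when curvature conditions force the torsion to vanish. Goldberg's conjecture \cite{Goldberg} predicts this for compact Einstein metrics, and Sekigawa \cite{Sekigawa} confirmed it when $R\geq0$; see the survey \cite{AD}. Recently, Xie \cite{Xie} extended Sekigawa's theorem to complete gradient shrinking Ricci solitons. These solitons are the basic singularity models of the Ricci flow, so Xie's theorem suggests that almost-K\"ahler structures should become integrable where a singularity forms. In that theorem, however, the almost-K\"ahler structure is imposed on the model, and the model is assumed to be self-similar.

In this paper, we study the question for singularities that actually arise from almost-K\"ahler initial data. The appropriate equation is the {\em symplectic curvature flow} of Streets and Tian \cite{ST},
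\begin{equation}\label{eq:flow}
	\partial_t\omega=-2\trho,\qquad (\partial_tg)^{\janti}=-2Rc^{\janti},
\end{equation}
where the superscript denotes the $J$-anti-invariant part. This flow can be started from any closed almost-K\"ahler manifold, and it reduces to the K\"ahler--Ricci flow on K\"ahler data. Streets and Tian proved that the curvature blows up at a finite singular time. They also proposed that this time should be determined by cohomology, as it is for the K\"ahler--Ricci flow \cite{TZ}. Further evolution equations were derived by Kelleher \cite{Kelleher}, and homogeneous solutions were studied by Pook \cite{Pook} and Lauret--Will \cite{LW}.

The metric in \eqref{eq:flow} evolves by the Ricci flow plus a term quadratic in the torsion. This term scales like curvature, so it need not disappear under blow-up, and it destroys the sign in Perelman's entropy formula \cite{Perelman}. To our knowledge, no noncollapsing theorem and no a priori bound on the torsion at a singular time have been available. For flows of $G_2$-structures, where the same difficulty occurs, G.~Chen \cite{Chen} proved noncollapsing by assuming an upper bound on the growth of the torsion.

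By a {\em singularity model} of a solution on $[0,T)$, $T<\infty$, we mean a complete smooth pointed Cheeger--Gromov limit of rescalings
\begin{equation}\label{eq:rescale}
	\bigl(M,\ \lambda_i\,g(t_i+t/\lambda_i),\ J(t_i+t/\lambda_i),\ x_i\bigr),
	\qquad t\leq0,
\end{equation}
where $t_i\to T$ and $\lambda_i\to\infty$. We prove the following theorem.

\begin{theorem}\label{thm:main}
	Let $(g,J,\omega)(t)$, $0\leq t<T<\infty$, be a symplectic curvature flow on a closed four-manifold $M$. Assume that one of the following holds:
	\begin{itemize}
		\item[(a)] the Hermitian scalar curvature is bounded from below on $M\times[0,T)$;
		\item[(b)] the initial structure is sufficiently $C^2$-close to a K\"ahler structure, where the required closeness depends only on that K\"ahler structure and on an upper bound for $T$.
	\end{itemize}
	Then:
	\begin{itemize}
		\item[(i)] $\displaystyle\sup_{t<T}\int_M|\nabla\omega|^5\,\dd\mu<\infty$.
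		\item[(ii)] There is $\kappa>0$ such that $\Vol_tB_t(x,r)\geq\kappa r^4$ whenever $t<T$, $r\leq1$ and $R\leq r^{-2}$ on $B_t(x,r)$.
		\item[(iii)] Every singularity model is a K\"ahler--Ricci flow which is noncollapsed at all scales. If $T$ is the maximal existence time, there is a nonflat singularity model with bounded curvature.
	\end{itemize}
\end{theorem}

In case (a), no upper bound is assumed on the curvature or on the torsion, and $M$ need not carry any K\"ahler structure. Since $s\geq R$, a lower bound on $R$ is enough. In case (b), nothing is assumed after the initial time. Some restriction on the dimension is necessary: twistor spaces of closed hyperbolic six-manifolds carry homothetically shrinking non-K\"ahler solutions with $s>0$ \cite{FP,Pook}.

Theorem~\ref{thm:main} comes from two formulas which hold for all solutions in dimension four. For $\tau>0$ and a probability density $u=(4\pi\tau)^{-2}e^{-f}$, define
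\begin{equation}\label{eq:W}
	\cW:=\int_M\Bigl[\tau\bigl(R-q+|\nabla f|^2\bigr)+f-4\Bigr]u\,\dd\mu .
\end{equation}
On K\"ahler structures, this is Perelman's entropy.

\begin{theorem}\label{thm:monotone}
	Along any symplectic curvature flow on a closed four-manifold,
	\begin{equation}\label{eq:L5-intro}
		\frac{\dd}{\dd t}\int_Mq^{5/2}\dd\mu\leq-\int_M\Bigl(\frac{15}{8}\,q+\frac94\,s\Bigr)q^{5/2}\dd\mu .
	\end{equation}
	Moreover, if $\partial_t\tau=-1$ and $\partial_tu=-\Delta u+su$, then
	\begin{equation}\label{eq:W-intro}
		\frac{\dd\cW}{\dd t}\geq\tau\int_M\Bigl(\frac7{36}\,q+\frac56\,s\Bigr)q\,u\,\dd\mu .
	\end{equation}
	In particular, both quantities are monotone as long as $s\geq0$.
\end{theorem}

The exact formulas are given in Propositions~\ref{prop:L5} and~\ref{prop:entropy}. The first inequality already implies a parabolic counterpart of Sekigawa's theorem.

\begin{corollary}\label{cor:ancient}
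	An ancient symplectic curvature flow with $s\geq0$ on a closed four-manifold is K\"ahler.
\end{corollary}

Next, along the flow we have $[\omega(t)]=\mathfrak a(t):=[\omega(0)]-4\pi tc_1$. Call a class in $H_2(M;\mathbb Z)$ {\em exceptional} if it is represented by an embedded $\omega(0)$-symplectic sphere of self-intersection $-1$. Let $T_*\in(0,\infty]$ be the infimum of the times $t>0$ at which $\mathfrak a(t)^2\leq0$, or $\mathfrak a(t)\cdot E\leq0$ for some exceptional class $E$. No solution exists beyond $T_*$. Theorem~\ref{thm:main} allows us to apply the classification of shrinking K\"ahler--Ricci solitons on surfaces \cite{CDS,BCCD,LiWang}, with the following result.

\begin{corollary}\label{cor:TypeI}
	In Theorem~\ref{thm:main}, suppose that $T$ is maximal and that the singularity is of Type I, that is, $|Rm|\leq C/(T-t)$. Then $T=T_*$, and one of the following shrinking K\"ahler--Ricci solitons is a singularity model:
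	\begin{itemize}
		\item[(1)] a del Pezzo surface with its K\"ahler--Einstein or soliton metric;
		\item[(2)] the cylinder $\mathbb{CP}^1\times\mathbb C$;
		\item[(3)] the Feldman--Ilmanen--Knopf soliton on the blow-up of $\mathbb C^2$;
		\item[(4)] the Bamler--Cifarelli--Conlon--Deruelle soliton on the blow-up of $\mathbb{CP}^1\times\mathbb C$.
	\end{itemize}
	In particular, $(M,\omega(0))$ is rational, ruled, or not minimal.
\end{corollary}

For comparison, all finite-time singularities of the Ricci flow on compact K\"ahler surfaces are of Type I \cite{CCHZ}. We also obtain a continuation criterion which involves only the scalar curvature.

\begin{corollary}\label{cor:scalar}
	Suppose that a symplectic curvature flow on a closed four-manifold satisfies $-C\leq s\leq C/(T-t)$ on $[0,T)$, where $T<\infty$. If $T$ is maximal, then either $T=T_*$, or some singularity model is a nonflat Ricci-flat K\"ahler ALE space. If $M$ is aspherical, then the flow extends smoothly past $T$.
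\end{corollary}

Our results fall short of an unconditional theorem for arbitrary initial data. The scalar curvature is automatically bounded from below along the Ricci flow. Here its evolution equation \eqref{eq:R-evolution} contains second derivatives of the torsion, so the maximum principle does not apply, and we do not know whether (a) always holds. What the proof uses is the weaker spectral bound \eqref{eq:spectral}, which we verify in case (b). We make no claim about Goldberg's conjecture itself.

\vspace{0.05in}
\noindent\textbf{Organization of the paper and proof outline.}
In Section~\ref{sec:pre}, we write the torsion as a $(1,0)$-form with values in the canonical bundle and state the known results that we use. Section~\ref{sec:identities} puts the evolution equation of $q$ in divergence form and derives two further divergence identities, which are versions of the formulas of Sekigawa and of Bochner--Yano. In dimension four, the only other curvature terms in these three identities are two components of $\trho$. Section~\ref{sec:coercive} combines the identities so that only the sum $s/2$ of those components remains and the derivative terms are positive definite. The idea of seeking a coercive combination of weighted identities is taken from \cite{Xie}. Section~\ref{sec:entropy} uses a second combination, weighted by $e^{-f}$, to absorb the error term in Perelman's formula. Subtracting an energy density from $R$, as in \eqref{eq:W}, is familiar from the work of List \cite{List}. Finally, Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and the remaining corollaries. The $L^5$ bound is subcritical, so the torsion vanishes in every blow-up limit, while the entropy guarantees that such limits exist.

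\section{Preliminaries}\label{sec:pre}

Throughout, $M$ is a closed connected four-manifold, oriented by $\dd\mu=\omega^2/2$.

\subsection{Notation and conventions}

We write $\Delta=\tr\Hess$. Symmetric tensors carry the full tensor norm, and two-forms carry the norm for which $|\omega|^2=2$. The inner product, the Hodge star $\ast$ and the isomorphism $\sharp$ are extended complex linearly. The curvature operator $\cR$ is the identity on the unit sphere. A superscript $-$ denotes the anti-self-dual part of a two-form.

For a symmetric tensor $h$ and a two-form $\gamma$, set $h\diamond\gamma=\gamma(h^\sharp\cdot,\cdot)+\gamma(\cdot,h^\sharp\cdot)$. The decomposition of the curvature in dimension four \cite[Chapter~1]{Besse} gives
\begin{equation}\label{eq:ST}
	\tr(\cR|_{\Lambda^+})=\frac R4,\qquad (\cR\gamma)^-=\frac12(Rc\diamond\gamma)^-\quad\text{for }\gamma\in\Lambda^+ .
\end{equation}

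Let $e_1,e_2=Je_1,e_3,e_4=Je_3$ be a local orthonormal frame. Put $\theta^1=(e^1+ie^2)/\sqrt2$ and $\theta^2=(e^3+ie^4)/\sqrt2$, with dual $(1,0)$-vectors $Z_1,Z_2$. The indices $\alpha$ and $\bar\alpha$ denote evaluation on $Z_\alpha$ and $\bar Z_\alpha$. For complex numbers, we abbreviate
\begin{equation*}
	z\cdot z':=\RE(z\,\overline{z'}).
\end{equation*}
Thus $\langle\nabla v,\nabla w\rangle=2(v_1\cdot w_1+v_2\cdot w_2)$ for real functions $v,w$. For complex two-forms $F,G$, with $\tr F=F_{\bar11}+F_{\bar22}$, we have
\begin{equation}\label{eq:wedge}
	\begin{aligned}
		\bar G\wedge\ast F^{1,1}&=\sum_{\alpha,\gamma}F_{\bar\alpha\gamma}\overline{G_{\bar\alpha\gamma}}\,\dd\mu,\\
		\bar G\wedge F&=\Bigl(F_{12}\overline{G_{12}}+F_{\bar1\bar2}\overline{G_{\bar1\bar2}}+\tr F\,\overline{\tr G}-\sum_{\alpha,\gamma}F_{\bar\alpha\gamma}\overline{G_{\bar\alpha\gamma}}\Bigr)\dd\mu .
	\end{aligned}
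\end{equation}

\subsection{Almost-K\"ahler structure equations}

The material in this subsection is standard; compare \cite{AAD,AD}. We include the computations because the constants matter.

Let $\omega_1=\omega$ and $\Omega=\omega_2+i\omega_3=2\theta^1\wedge\theta^2$. Then $\omega_1,\omega_2,\omega_3$ is an orthogonal frame of $\Lambda^+$ of length $\sqrt2$. There are a complex one-form $N$ and a real one-form $A$ such that
\begin{equation}\label{eq:structure}
	\nabla\omega=\RE(N\otimes\Omega),\qquad \nabla\Omega=iA\otimes\Omega-\bar N\otimes\omega .
\end{equation}
The equation $\dd\omega=0$ says that $N$ has type $(1,0)$. Moreover, $q=|N|^2$ and $\trho=\dd A$. We regard $N$ as a one-form with values in the canonical bundle. Accordingly, $\nabla N$ includes the term $iA\otimes N$, and we set
\begin{equation*}
	\dd_A:=\dd+iA\wedge,\qquad F:=\dd_AN .
\end{equation*}

At a given point, an $SU(2)$ rotation of the frame preserves $\Omega$ and arranges that $N=\sqrt q\,\theta^1$. We call such a frame {\em adapted}, and we write all pointwise formulas in adapted frames. Set
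\begin{gather*}
	a_{\alpha\gamma}:=\nabla_\alpha N_\gamma,\qquad
	b_{\alpha\gamma}:=\overline{\nabla_{\bar\alpha}N_\gamma},\qquad
	\beta:=b_{11}+b_{22},\\
	r_1:=\trho(e_1,e_2),\qquad r_2:=\trho(e_3,e_4).
\end{gather*}
The functions $|a|^2=\sum|a_{\alpha\gamma}|^2$, $|b|^2=\sum|b_{\alpha\gamma}|^2$ and $\cD:=|a|^2+|b|^2$ do not depend on the frame. We also use the smooth tensors
\begin{equation}\label{eq:PQ}
	\begin{aligned}
		P&:=2\RE(N\otimes\bar N)=q\,(e^1\otimes e^1+e^2\otimes e^2),\\
		Q&:=qg-P=q\,(e^3\otimes e^3+e^4\otimes e^4).
	\end{aligned}
\end{equation}

\begin{lemma}\label{lem:algebra}
	On an almost-K\"ahler four-manifold, the following hold.
	\begin{itemize}
		\item[(i)] $\nabla_{\bar1}N_{\bar2}=iq/2$, and all other components $\nabla_\alpha N_{\bar\gamma}$, $\nabla_{\bar\alpha}N_{\bar\gamma}$ vanish. Hence
		\begin{equation*}
			F_{12}=a_{12}-a_{21},\quad F_{\bar\alpha\gamma}=\overline{b_{\alpha\gamma}},\quad F_{\bar1\bar2}=iq/2,\quad \divergence N=\bar\beta .
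		\end{equation*}
		\item[(ii)] $F=-i\,\cR\bar\Omega$ and $\trho=\cR\omega-\frac i2N\wedge\bar N$.
		\item[(iii)] $\trho^{1,1}(\cdot,J\cdot)=Rc^{\jinv}+\frac12Q$. In particular,
		\begin{equation*}
			Rc_{1\bar1}=r_1,\qquad Rc_{2\bar2}=r_2-\frac q2,\qquad s=2(r_1+r_2)=R+q .
		\end{equation*}
		\item[(iv)] $q_\alpha=\sqrt q\,(a_{\alpha1}+b_{\alpha1})$, and for every real function $w$,
		\begin{equation*}
			(\divergence P)(\nabla w)=2\sqrt q\,\bigl[w_1\cdot(a_{11}+\beta)+w_2\cdot a_{12}\bigr].
		\end{equation*}
	\end{itemize}
\end{lemma}

\begin{proof}
	Differentiating $N\circ J=iN$ gives $2i(\nabla_XN)(\bar Z_\gamma)=N((\nabla_XJ)\bar Z_\gamma)$. By \eqref{eq:structure},
	\begin{equation*}
		(\nabla_XJ)\bar Z_1=\bar N(X)Z_2,\qquad (\nabla_XJ)\bar Z_2=-\bar N(X)Z_1 .
	\end{equation*}
	This proves (i).

	The curvature of $\Lambda^+$ is given by $\dd^\nabla\nabla\omega_1=\cR\omega_2\otimes\omega_3-\cR\omega_3\otimes\omega_2$ and its cyclic permutations. On the other hand, \eqref{eq:structure} gives
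	\begin{equation*}
		\dd^\nabla\nabla\omega=\RE(F\otimes\Omega),\qquad
		\dd^\nabla\nabla\Omega=\Bigl(i\trho+\frac12\bar N\wedge N\Bigr)\otimes\Omega-\bar F\otimes\omega .
	\end{equation*}
	Comparing the two expressions proves (ii).

	By (i) and (ii), the $(0,2)$-part of $\cR\bar\Omega$ is $-\frac q4\bar\Omega$. The trace formula in \eqref{eq:ST} then gives $\langle\cR\omega,\omega\rangle=R/2+q$. With the second formula in \eqref{eq:ST}, this yields
	\begin{equation*}
		(\cR\omega)^{1,1}=Rc^{\jinv}(J\cdot,\cdot)+\frac q2\,\omega .
	\end{equation*}
	Since $iN\wedge\bar N=q\,e^1\wedge e^2$, part (iii) follows from (ii).

	Finally, (iv) follows from (i) by differentiating $q=|N|^2$ and by using
	$\divergence P=2\RE\bigl((\divergence N)\bar N+\nabla_{\bar N^\sharp}N\bigr)$, where $\bar N^\sharp=\sqrt q\,Z_1$.
\end{proof}

\subsection{Some basic facts about the flow and the entropy}

Differentiating $g=\omega(\cdot,J\cdot)$ shows that $(\partial_tg)^{\jinv}=(\partial_t\omega)^{1,1}(\cdot,J\cdot)$. By Lemma~\ref{lem:algebra}(iii), a solution of \eqref{eq:flow} in dimension four therefore satisfies
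\begin{equation}\label{eq:metric-flow}
	\partial_tg=-2Rc-Q,\qquad \partial_t\,\dd\mu=-s\,\dd\mu .
\end{equation}
The first variation formula for the scalar curvature then gives
\begin{equation}\label{eq:R-evolution}
	(\partial_t-\Delta)R=2|Rc|^2+\langle Q,Rc\rangle+\divergence\bigl(\dd q+\divergence P\bigr).
\end{equation}

\begin{lemma}[Streets--Tian \cite{ST}]\label{lem:Streets-Tian}
	Every closed almost-K\"ahler manifold is the initial value of a unique maximal solution of \eqref{eq:flow}. If its existence time is finite, then $|Rm|$ is unbounded. If
	\begin{equation*}
		\mathcal K:=|Rm|+|\nabla J|^2+|\Hess J|\leq\lambda\quad\text{on }M\times[t-\lambda^{-1},t],
	\end{equation*}
	then $|\nabla^kRm|+|\nabla^{k+2}J|\leq C_k\lambda^{1+k/2}$ at time $t$, for every $k\geq1$.
\end{lemma}

Let $\cW_0=\cW+\tau\int_Mqu\,\dd\mu$ be Perelman's entropy. Let $\boldsymbol\mu(g,\tau)$ be its infimum over smooth positive probability densities $u$, and write
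\begin{equation*}
	S:=Rc+\Hess f-\frac{g}{2\tau}.
\end{equation*}

\begin{lemma}[Perelman \cite{Perelman}]\label{lem:Perelman}
	If $g$ satisfies \eqref{eq:metric-flow}, $\partial_t\tau=-1$ and $\partial_tu=-\Delta u+su$, then
	\begin{equation*}
		\frac{\dd\cW_0}{\dd t}=\tau\int_M\bigl(2|S|^2+\langle Q,S\rangle\bigr)u\,\dd\mu .
	\end{equation*}
\end{lemma}

Indeed, the variation of $(g,u,\tau)$ is the sum of Perelman's variation and the variation $\delta g=-Q$ with $u\,\dd\mu$ and $\tau$ fixed. The former contributes the first term. The latter contributes $-\tau\int\langle\delta g,S\rangle u\,\dd\mu$; see \cite[\S~12]{KL}.

\begin{lemma}\label{lem:Sobolev}
	Suppose that $\boldsymbol\mu(g,\tau)\geq-\Lambda$ for all $\tau\in(0,1]$. Then there are positive constants $\kappa$ and $C_S$, depending only on $\Lambda$, such that:
	\begin{itemize}
		\item[(i)] $\Vol B(x,r)\geq\kappa r^4$ whenever $r\leq1$ and $R\leq r^{-2}$ on $B(x,r)$;
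		\item[(ii)] $\|\varphi\|_{L^4}^2\leq C_S\int_M\bigl(|\nabla\varphi|^2+(R_++1)\varphi^2\bigr)\dd\mu$ for all Lipschitz functions $\varphi$.
	\end{itemize}
\end{lemma}

Part (i) is due to Perelman; see \cite[\S~13]{KL}. Part (ii) is the passage from logarithmic Sobolev inequalities to Sobolev inequalities \cite[Chapter~2]{Davies}, applied to $-4\Delta+R_++1$ as in \cite{Ye,Zhang}.

\section{Three torsion identities}\label{sec:identities}

Define real vector fields $X_0,X_1,X_2$ by
\begin{gather*}
	\iota_{X_0}\dd\mu=\RE(\bar N\wedge\ast F^{1,1}),\qquad
	\iota_{X_1}\dd\mu=\RE(\bar N\wedge F),\\
	X_2=\RE\bigl(\nabla_{\bar N^\sharp}N-(\divergence N)\bar N\bigr)^\sharp .
\end{gather*}
They are unchanged when $\Omega$ is multiplied by a function of modulus one, so they are smooth and globally defined. Let $w$ be a real function. Using Lemma~\ref{lem:algebra}(i), and \eqref{eq:wedge} with $G=\dd w\wedge N$, we find
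\begin{equation}\label{eq:X}
	\begin{aligned}
		\dd w(X_0)&=\sqrt q\,\bigl[w_1\cdot b_{11}+w_2\cdot b_{21}\bigr],\\
		\dd w(X_1)&=\sqrt q\,\bigl[w_1\cdot b_{22}+w_2\cdot(a_{21}-a_{12}-b_{21})\bigr],\\
		\dd w(X_2)&=\sqrt q\,\bigl[w_1\cdot(a_{11}-\beta)+w_2\cdot a_{12}\bigr].
	\end{aligned}
\end{equation}
Comparison with Lemma~\ref{lem:algebra}(iv) gives
\begin{equation}\label{eq:grad-q}
	\nabla q=4X_0+2X_1+2X_2 .
\end{equation}

Evolution equations for the torsion in all dimensions appear in \cite{ST,Kelleher}. We need the specific four-dimensional form \eqref{eq:q-evolution}, and we derive it directly.

\begin{lemma}\label{lem:three}
	Every almost-K\"ahler four-manifold satisfies
	\begin{align}
		\divergence X_1&=|a_{21}-a_{12}|^2+|\beta|^2-|b|^2+qr_2+\tfrac14q^2,\label{eq:X1}\\
		\divergence X_2&=|a_{11}|^2+|a_{22}|^2+2a_{12}\cdot a_{21}-|\beta|^2+2qr_1.\label{eq:X2}
	\end{align}
	Along the symplectic curvature flow,
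	\begin{equation}\label{eq:q-evolution}
		\partial_tq=4\divergence X_0-4|b|^2+2qr_2 .
	\end{equation}
\end{lemma}

\begin{proof}[\bf Part I: proof of \eqref{eq:X1}]
	Since $\dd_AF=i\trho\wedge N$, we have
	\begin{equation*}
		\dd(\bar N\wedge F)=\bar F\wedge F+iN\wedge\bar N\wedge\trho .
	\end{equation*}
	The last term is $q\,e^1\wedge e^2\wedge\trho=qr_2\,\dd\mu$. The first term on the right is evaluated by \eqref{eq:wedge} and Lemma~\ref{lem:algebra}(i), and it gives the other four terms of \eqref{eq:X1}.
\end{proof}

\begin{proof}[\bf Part II: proof of \eqref{eq:X2}]
	Summing over a real orthonormal frame, we have
	\begin{equation*}
		\divergence X_2=\RE\Bigl[\nabla_jN_k\overline{\nabla_kN_j}-|\divergence N|^2+\bar N_j(\nabla_k\nabla_j-\nabla_j\nabla_k)N_k\Bigr].
	\end{equation*}
	The first term is the Hermitian product of $\nabla N$ with its transpose. By Lemma~\ref{lem:algebra}(i), the components $\nabla_{\bar\alpha}N_\gamma$ and $\nabla_{\bar1}N_{\bar2}$ are paired with components that vanish. This term therefore equals $|a_{11}|^2+|a_{22}|^2+2a_{12}\cdot a_{21}$. By the Ricci identity, the last term is
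	\begin{equation*}
		Rc(N^\sharp,\bar N^\sharp)+i\trho(N^\sharp,\bar N^\sharp)=q\,Rc_{1\bar1}+iq\,\trho(\bar Z_1,Z_1)=2qr_1 .
	\end{equation*}
	This proves \eqref{eq:X2}.
\end{proof}

\begin{proof}[\bf Part III: proof of \eqref{eq:q-evolution}]
	Choose $\Omega$ locally and smoothly in space and time, and denote $\partial_t$ by a dot. Since $\bar\Omega\wedge\bar\Omega=0$, we may write
	\begin{equation*}
		\partial_t\bar\Omega=\zeta\bar\Omega+\Xi,
	\end{equation*}
	where $\zeta$ is a complex function and $\Xi$ has type $(1,1)$. From $\Omega\wedge\bar\Omega=4\,\dd\mu$, we get $\partial_t\dd\mu=2(\RE\zeta)\,\dd\mu$.

	We first determine $\Xi$. Differentiating $\bar\Omega\wedge\omega=0$ and using Lemma~\ref{lem:algebra}(ii), we obtain
	\begin{equation*}
		\langle\Xi,\omega\rangle=2\langle\bar\Omega,\trho\rangle=2\langle\bar\Omega,\cR\omega\rangle=2\langle\cR\bar\Omega,\omega\rangle .
	\end{equation*}
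	A family $\gamma$ of forms which remains self-dual satisfies $\dot\gamma^-=\frac12(\dot g\diamond\gamma)^-$. Since $Q$ is $J$-invariant, $Q\diamond\bar\Omega$ is a multiple of $\bar\Omega$. Hence \eqref{eq:metric-flow} and \eqref{eq:ST} give $\Xi^-=-2(\cR\bar\Omega)^-$. Altogether,
	\begin{equation}\label{eq:Xi}
		\Xi=2\ast(\cR\bar\Omega)^{1,1}=2i\ast F^{1,1}.
	\end{equation}

	Next, \eqref{eq:structure} gives $\dd_A\bar\Omega=-N\wedge\omega$. Its time derivative is
	\begin{equation*}
		(\dd\zeta+i\dot A)\wedge\bar\Omega-\zeta N\wedge\omega+\dd_A\Xi=-\dot N\wedge\omega+2N\wedge\trho .
	\end{equation*}
	Wedging with $\bar N$ removes the first term and leaves
	\begin{equation*}
		\dot N\wedge\bar N\wedge\omega=\zeta N\wedge\bar N\wedge\omega+2N\wedge\bar N\wedge\trho+\bar N\wedge\dd_A\Xi .
	\end{equation*}
	We insert this into the time derivative of $q\,\dd\mu=iN\wedge\bar N\wedge\omega$, which is
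	\begin{equation*}
		\bigl(\dot q+2q\RE\zeta\bigr)\dd\mu=2\RE\bigl(i\dot N\wedge\bar N\wedge\omega\bigr)-2qr_2\,\dd\mu .
	\end{equation*}
	The terms containing $\zeta$ cancel, and \eqref{eq:Xi} yields
	\begin{equation*}
		\dot q\,\dd\mu=2qr_2\,\dd\mu-4\RE\bigl(\bar N\wedge\dd_A\ast F^{1,1}\bigr).
	\end{equation*}
	Finally, $\dd(\bar N\wedge\ast F^{1,1})=|b|^2\dd\mu-\bar N\wedge\dd_A\ast F^{1,1}$ by \eqref{eq:wedge}. This proves \eqref{eq:q-evolution}, and with it Lemma~\ref{lem:three}.
\end{proof}

Combining Lemma~\ref{lem:three} with \eqref{eq:grad-q}, we also obtain
\begin{equation}\label{eq:q-heat}
	(\partial_t-\Delta)q=-2\cD-4qr_1-\tfrac12q^2 .
\end{equation}
The component $r_1$ of the Ricci tensor is not controlled by the scalar curvature. This is why we use integral estimates.

\section{A coercive identity for the torsion}\label{sec:coercive}

For a real symmetric $3\times3$ matrix $H$ and $z\in\mathbb C^3$, write $H[z]=\sum H_{jk}\,z_j\cdot z_k$.

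\begin{proposition}\label{prop:L5}
	Along any symplectic curvature flow on $M$,
	\begin{equation}\label{eq:L5}
		\frac{\dd}{\dd t}\int_Mq^{5/2}\dd\mu=-\int_M\Bigl(\frac52\,q^{3/2}\,\mathcal B+\frac{15}8\,q^{7/2}+\frac94\,s\,q^{5/2}\Bigr)\dd\mu,
	\end{equation}
	where
	\begin{equation*}
		\mathcal B=\tfrac18H_1[a_{11},b_{11},b_{22}]+\tfrac18H_2[a_{21},a_{12},b_{21}]+\tfrac12|a_{22}|^2+|b_{12}|^2
	\end{equation*}
	and
	\begin{equation*}
		H_1=\begin{pmatrix}10&24&15\\24&70&35\\15&35&28\end{pmatrix},\qquad
		H_2=\begin{pmatrix}60&-35&24\\-35&24&-15\\24&-15&20\end{pmatrix}.
	\end{equation*}
	The quadratic form $\mathcal B$ is positive definite in $(a,b)$.
\end{proposition}

\begin{proof}
	We combine \eqref{eq:q-evolution} with three times \eqref{eq:X1} and one half of \eqref{eq:X2}. The coefficients of $qr_1$ and $qr_2$ then agree, and we obtain
	\begin{equation}\label{eq:combination}
		-\partial_tq=\mathcal B_0+\frac34q^2+\frac12sq-\divergence Y,\qquad Y:=4X_0+3X_1+\frac12X_2,
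	\end{equation}
	where
	\begin{equation*}
		\mathcal B_0=|b|^2+\tfrac52|\beta|^2+\tfrac12|a_{11}|^2+\tfrac12|a_{22}|^2+3|a_{12}|^2+3|a_{21}|^2-5a_{12}\cdot a_{21}.
	\end{equation*}
	By \eqref{eq:X}, $\dd w(Y)=\sqrt q\,(w_1\cdot y_1+w_2\cdot y_2)$ with
	\begin{equation*}
		y_1=\tfrac12a_{11}+\tfrac72b_{11}+\tfrac52b_{22},\qquad y_2=3a_{21}-\tfrac52a_{12}+b_{21}.
	\end{equation*}

	Take the $C^1$ function $w=q^{3/2}$. Lemma~\ref{lem:algebra}(iv) gives $w_\alpha=\frac32q(a_{\alpha1}+b_{\alpha1})$. Multiplying \eqref{eq:combination} by $w$ and integrating by parts, we get
	\begin{equation*}
		-\int_Mq^{3/2}\partial_tq\,\dd\mu=\int_Mq^{3/2}\Bigl(\mathcal B+\frac34q^2+\frac12sq\Bigr)\dd\mu,
	\end{equation*}
	with
	\begin{equation*}
		\mathcal B=\mathcal B_0+\tfrac32(a_{11}+b_{11})\cdot y_1+\tfrac32(a_{21}+b_{21})\cdot y_2 .
	\end{equation*}
	Expanding this expression gives the stated matrices. Since $\partial_t\dd\mu=-s\,\dd\mu$, formula \eqref{eq:L5} follows.

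	The leading principal minors are $10,124,672$ for $H_1$ and $60,215,2176$ for $H_2$. Hence both matrices are positive definite.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:ancient}]
	Let $I(t)=\int_Mq^{5/2}\dd\mu$. The volume $V(t)=\frac12[\omega(t)]^2$ is a polynomial of degree at most two. By \eqref{eq:L5} and H\"older's inequality,
	\begin{equation*}
		I'\leq-\frac{15}8\,I^{7/5}\,V^{-2/5}.
	\end{equation*}
	Suppose that $I(t_0)>0$. Then $I>0$ for $t\leq t_0$, and there
	\begin{equation*}
		(I^{-2/5})'\geq\frac34V^{-2/5}\geq c\,(1+|t|)^{-4/5}
	\end{equation*}
	for some $c>0$. The right-hand side is not integrable at $-\infty$, which contradicts $I^{-2/5}>0$. Hence $q\equiv0$.
\end{proof}

\section{The entropy formula}\label{sec:entropy}

In this section, $\partial_t\tau=-1$, and $u=(4\pi\tau)^{-2}e^{-f}$ is a positive solution of $\partial_tu=-\Delta u+su$. Its mass is constant by \eqref{eq:metric-flow}, and we take it to be one. In an adapted frame, set $\phi_\alpha:=\sqrt q\,f_\alpha$, so that $q|\nabla f|^2=2|\phi_1|^2+2|\phi_2|^2$.

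\begin{proposition}[Entropy formula]\label{prop:entropy}
	Along any symplectic curvature flow on $M$,
	\begin{equation}\label{eq:entropy}
		\frac{\dd\cW}{\dd t}=\tau\int_M\Bigl(2\Bigl|S+\frac{Q-P}6\Bigr|^2+\mathcal C+\frac7{36}\,q^2+\frac56\,sq\Bigr)u\,\dd\mu,
	\end{equation}
	where $\mathcal C=\mathcal C_1+\mathcal C_2+\frac16|a_{22}|^2+|b_{12}|^2$ and
	\begin{align*}
		\mathcal C_1&=\tfrac16\bigl|a_{11}+\tfrac32\phi_1\bigr|^2+\tfrac{10}3\bigl|\beta-\tfrac12\phi_1\bigr|^2
		+\tfrac12\bigl|b_{11}-b_{22}+\tfrac16\phi_1\bigr|^2+\tfrac19|\phi_1|^2,\\
		\mathcal C_2&=\tfrac1{12}\bigl|a_{21}+a_{12}+\tfrac32\phi_2\bigr|^2+\tfrac{35}{12}\bigl|a_{21}-a_{12}-\tfrac{23}{70}\phi_2\bigr|^2\\
		&\quad+\bigl|b_{21}+\tfrac16\phi_2\bigr|^2+\tfrac{43}{315}|\phi_2|^2 .
	\end{align*}
	In particular, $\mathcal C$ is positive definite in $(a,b,\phi)$.
\end{proposition}

\begin{proof}
	We write $v\simeq v'$ when $v$ and $v'$ have the same integral against $u\,\dd\mu$. Thus $\divergence X\simeq\dd f(X)$ for every smooth vector field $X$. The equation for $u$ gives $\frac{\dd}{\dd t}\int qu\,\dd\mu=\int(\partial_tq-\Delta q)u\,\dd\mu$. Hence, by Lemma~\ref{lem:Perelman},
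	\begin{equation}\label{eq:W-start}
		\frac{\dd\cW}{\dd t}=\tau\int_M\Bigl(2|S|^2+\langle Q,S\rangle+\frac q\tau+\Delta q-\partial_tq\Bigr)u\,\dd\mu .
	\end{equation}

	First, \eqref{eq:q-evolution} and \eqref{eq:grad-q} give
	\begin{align*}
		\Delta q-\partial_tq&=4|b|^2-2qr_2+2\divergence X_1+2\divergence X_2\\
		&\simeq4|b|^2-2qr_2+3\divergence X_1+\tfrac16\divergence X_2-\dd f(X_1)+\tfrac{11}6\dd f(X_2).
	\end{align*}
	Substituting \eqref{eq:X}, \eqref{eq:X1} and \eqref{eq:X2}, we obtain
	\begin{equation}\label{eq:W-first}
		\Delta q-\partial_tq\simeq\mathcal C_0+\tfrac13qr_1+qr_2+\tfrac34q^2,
	\end{equation}
	where
	\begin{align*}
		\mathcal C_0={}&|b|^2+\tfrac{17}6|\beta|^2+3|a_{21}-a_{12}|^2+\tfrac16\bigl(|a_{11}|^2+|a_{22}|^2+2a_{12}\cdot a_{21}\bigr)\\
		&+\phi_1\cdot\bigl(\tfrac{11}6(a_{11}-\beta)-b_{22}\bigr)+\phi_2\cdot\bigl(\tfrac{11}6a_{12}-(a_{21}-a_{12})+b_{21}\bigr).
	\end{align*}

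	Next, apply $\divergence X\simeq\dd f(X)$ to the fields $P^\sharp\nabla f$ and $Q^\sharp\nabla f$. By \eqref{eq:PQ} and Lemma~\ref{lem:algebra}(iv), this gives $q(\Hess f)_{\alpha\bar\alpha}\simeq h_\alpha$ for $\alpha=1,2$, where
	\begin{align*}
		h_1&=|\phi_1|^2-\phi_1\cdot(a_{11}+\beta)-\phi_2\cdot a_{12},\\
		h_2&=|\phi_2|^2+\phi_1\cdot b_{22}-\phi_2\cdot(a_{21}-a_{12}+b_{21}).
	\end{align*}
	With Lemma~\ref{lem:algebra}(iii), these relations become
	\begin{align}
		0&\simeq h_1+qr_1-\frac q{2\tau}-\frac12\langle P,S\rangle,\label{eq:h1}\\
		0&\simeq h_2+qr_2-\frac{q^2}2-\frac q{2\tau}-\frac12\langle Q,S\rangle.\label{eq:h2}
	\end{align}

	Add $\frac43$ times \eqref{eq:h1} and $\frac23$ times \eqref{eq:h2} to \eqref{eq:W-first}. Both $qr_1$ and $qr_2$ now have coefficient $\frac53$. With $\mathcal C:=\mathcal C_0+\frac43h_1+\frac23h_2$, we get
	\begin{equation*}
		\frac q\tau+\Delta q-\partial_tq\simeq\mathcal C+\frac56sq+\frac5{12}q^2-\frac23\langle P,S\rangle-\frac13\langle Q,S\rangle .
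	\end{equation*}
	We insert this into \eqref{eq:W-start}. Since $|Q-P|^2=4q^2$, the terms containing $S$ are
	\begin{equation*}
		2|S|^2+\frac23\langle Q-P,S\rangle=2\Bigl|S+\frac{Q-P}6\Bigr|^2-\frac29q^2 .
	\end{equation*}
	As $\frac5{12}-\frac29=\frac7{36}$, this gives \eqref{eq:entropy}.

	It remains to identify $\mathcal C$. Put $\beta'=b_{11}-b_{22}$ and $a_\pm=a_{21}\pm a_{12}$. Apart from $\frac16|a_{22}|^2+|b_{12}|^2$, the terms of $\mathcal C$ fall into the two groups
	\begin{gather*}
		\tfrac16|a_{11}|^2+\tfrac{10}3|\beta|^2+\tfrac12|\beta'|^2+\phi_1\cdot\bigl(\tfrac12a_{11}-\tfrac{10}3\beta+\tfrac16\beta'\bigr)+\tfrac43|\phi_1|^2,\\
		\tfrac1{12}|a_+|^2+\tfrac{35}{12}|a_-|^2+|b_{21}|^2+\phi_2\cdot\bigl(\tfrac14a_+-\tfrac{23}{12}a_-+\tfrac13b_{21}\bigr)+\tfrac23|\phi_2|^2 .
	\end{gather*}
	Completing the squares gives $\mathcal C_1$ and $\mathcal C_2$, because
	\begin{equation*}
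		\tfrac43-\tfrac38-\tfrac56-\tfrac1{72}=\tfrac19,\qquad
		\tfrac23-\tfrac3{16}-\tfrac{529}{1680}-\tfrac1{36}=\tfrac{43}{315}.
	\end{equation*}
	This proves Proposition~\ref{prop:entropy}.
\end{proof}

Propositions~\ref{prop:L5} and~\ref{prop:entropy} together prove Theorem~\ref{thm:monotone}.

\section{A priori estimates and the proof of Theorem~\ref{thm:main}}\label{sec:proof}

By positive definiteness, there is a universal constant $c_0\in(0,1]$ such that
\begin{equation*}
	\tfrac52\mathcal B\geq c_0\cD,\qquad \mathcal C\geq c_0\bigl(\cD+q|\nabla f|^2\bigr).
\end{equation*}
Set $\delta_0=c_0/30$. For $K\geq0$, we consider the condition
\begin{equation}\label{eq:spectral}
	\int_M\bigl(\delta_0|\nabla\varphi|^2+s\varphi^2\bigr)\dd\mu\geq-K\int_M\varphi^2\dd\mu
	\quad\text{for all Lipschitz }\varphi,
\end{equation}
which holds in particular when $s\geq-K$. We also write
\begin{equation*}
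	I(t)=\int_Mq^{5/2}\dd\mu,\qquad \mathcal E(t)=\int_M\bigl(q^{3/2}\cD+q^{7/2}\bigr)\dd\mu .
\end{equation*}

Fix $T_0\geq T$. By the logarithmic Sobolev inequality of $g(0)$, there is $\Lambda_0$ such that $\cW\geq-\Lambda_0$ at time zero, for all $u$ and all $\tau\leq T_0+1$. This constant depends only on $T_0$, the Sobolev constants of $g(0)$ and a lower bound for $R-q$ at time zero.

\begin{proposition}\label{prop:apriori}
	Suppose that \eqref{eq:spectral} holds for all $t\in[0,t_1]$, where $t_1<T$. Then, for $t\leq t_1$ and $\tau\leq1$,
	\begin{gather}
		I(t)+\frac{c_0}2\int_0^t\mathcal E\leq e^{9Kt/4}I(0),\label{eq:I-bound}\\
		\boldsymbol\mu(g(t),\tau)\geq-\Lambda_0-K^2(T_0+1)^2,\label{eq:mu-bound}\\
		\Vol(M,g(t))\leq e^{Kt}\Vol(M,g(0)).\label{eq:vol-bound}
	\end{gather}
\end{proposition}

\begin{proof}
	Lemma~\ref{lem:algebra}(iv) gives $|\nabla q|^2\leq4q\cD$. For $\varphi=q^{5/4}$, we therefore have $|\nabla\varphi|^2\leq\frac{25}4q^{3/2}\cD$. Using this function in \eqref{eq:spectral}, we deduce from \eqref{eq:L5} that
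	\begin{equation*}
		I'\leq-\frac{c_0}2\,\mathcal E+\frac94KI,
	\end{equation*}
	which implies \eqref{eq:I-bound}.

	Next, take any smooth positive probability density at time $t$. Solve $\partial_tu=-\Delta u+su$ backward to time zero, with scale parameter $\tau'=\tau+t-t'$ at time $t'$. The Lipschitz function $\varphi=\sqrt{qu}$ satisfies
	\begin{equation*}
		|\nabla\varphi|^2\leq\bigl(2\cD+\tfrac12q|\nabla f|^2\bigr)u
	\end{equation*}
	almost everywhere. By \eqref{eq:spectral} and \eqref{eq:entropy},
	\begin{equation*}
		\frac{\dd\cW}{\dd t'}\geq\tau'\int_M\Bigl(\frac7{36}q^2-\frac56Kq\Bigr)u\,\dd\mu\geq-K^2\tau' .
	\end{equation*}
	We integrate over $[0,t]$ and use $\cW_0\geq\cW$ to obtain \eqref{eq:mu-bound}.

	Finally, \eqref{eq:vol-bound} follows from \eqref{eq:metric-flow} and from \eqref{eq:spectral} with $\varphi=1$.
\end{proof}

To treat case (b), we need a substitute for the maximum principle for $R$. The next lemma shows that the negative part of the scalar curvature can grow only in proportion to the dissipation of the torsion.

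\begin{lemma}\label{lem:negative-part}
	There are universal constants $L\geq1$ and $C$ such that, for every $K_0\geq0$, the function $U=(Lq-R-K_0)_+$ satisfies
	\begin{equation*}
		\frac{\dd}{\dd t}\int_MU^{5/2}\dd\mu\leq C\,\mathcal E .
	\end{equation*}
\end{lemma}

\begin{proof}
	Let $\xi=\dd q+\divergence P$. By Lemma~\ref{lem:algebra}(iv), $|\xi|^2\leq C_1q\cD$ for a universal constant $C_1$. Set $L=\max(C_1,1)$. Equations \eqref{eq:q-heat} and \eqref{eq:R-evolution} give
	\begin{equation*}
		(\partial_t-\Delta)(Lq-R)\leq-2L\cD-2|Rc|^2+Cq|Rc|-\divergence\xi .
	\end{equation*}
	We multiply by $U^{3/2}$ and integrate by parts. The terms containing $\nabla U$ are bounded by
	\begin{equation*}
		\frac32U^{1/2}\bigl(|\nabla U||\xi|-|\nabla U|^2\bigr)\leq C_1U^{1/2}q\cD\leq L\bigl(U^{3/2}+q^{3/2}\bigr)\cD .
	\end{equation*}
	Since $-s\leq-R\leq2|Rc|$ and $U\leq2|Rc|+Lq$, the variation of the volume form contributes
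	\begin{equation*}
		-\frac25sU^{5/2}\leq U^{3/2}\Bigl(\frac85|Rc|^2+Lq|Rc|\Bigr).
	\end{equation*}
	Consequently, for a universal constant $C_2$,
	\begin{equation*}
		\frac25\frac{\dd}{\dd t}\int_MU^{5/2}\dd\mu\leq\int_M\Bigl[Lq^{3/2}\cD+U^{3/2}|Rc|\Bigl(C_2q-\frac25|Rc|\Bigr)\Bigr]\dd\mu .
	\end{equation*}
	The last term is positive only where $|Rc|<\frac52C_2q$. At such points $U\leq(5C_2+L)q$, so this term is at most a universal multiple of $q^{7/2}$.
\end{proof}

\begin{proposition}\label{prop:small}
	In case {\rm(b)} of Theorem~\ref{thm:main}, condition \eqref{eq:spectral} holds on $[0,T)$ with a fixed constant $K$.
\end{proposition}

\begin{proof}
	On a $C^2$-neighborhood of the given K\"ahler structure, we may fix $\Lambda_0$, an upper bound for the initial volume, and $K_0\geq0$ such that $R\geq-K_0$ initially. By shrinking the neighborhood, we can make $I(0)$ as small as we wish. Let $K=K_0+1$, and let $U$ be as in Lemma~\ref{lem:negative-part}. Let $C_*$ be the constant $C_S$ of Lemma~\ref{lem:Sobolev} for $\Lambda=\Lambda_0+K^2(T_0+1)^2$.

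	Denote by $\sigma(t)$ the best constant in the inequality
	\begin{equation*}
		\|\varphi\|_{L^4}^2\leq\sigma(t)\int_M\bigl(|\nabla\varphi|^2+(s_++1)\varphi^2\bigr)\dd\mu
	\end{equation*}
	at time $t$. The function $\Theta(t)=\sigma(t)\|U\|_{L^2}$ is continuous. Since $R_+\leq s_+$, we have $\sigma(0)\leq C_*$. Since also $U\leq Lq$ initially, $\Theta(0)\leq\delta_0/2$ when $I(0)$ is small.

	Suppose that $\Theta\leq\delta_0$ on $[0,t_1]$. We have $s\geq s_+-K_0-U$ everywhere, and H\"older's inequality gives
	\begin{equation*}
		\int_MU\varphi^2\dd\mu\leq\delta_0\int_M\bigl(|\nabla\varphi|^2+(s_++1)\varphi^2\bigr)\dd\mu .
	\end{equation*}
	Thus \eqref{eq:spectral} holds on $[0,t_1]$ with the constant $K$. By \eqref{eq:mu-bound} and Lemma~\ref{lem:Sobolev}, $\sigma\leq C_*$ on this interval. Moreover, Lemma~\ref{lem:negative-part} and \eqref{eq:I-bound} give
	\begin{equation*}
		\int_MU^{5/2}\dd\mu\leq L^{5/2}I(0)+C\int_0^t\mathcal E\leq C'e^{9KT_0/4}I(0).
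	\end{equation*}
	Together with \eqref{eq:vol-bound}, this shows that $\Theta\leq C''I(0)^{2/5}$ on $[0,t_1]$. Here $C''$ depends only on $T_0$ and on the constants fixed above. If $I(0)$ is small enough, then $\Theta\leq\delta_0/2$ on $[0,t_1]$. By continuity, $\Theta\leq\delta_0$ on all of $[0,T)$, and the proposition follows.
\end{proof}

We can now prove the main theorem.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
	In both cases, \eqref{eq:spectral} holds on $[0,T)$ with a fixed $K$. Part (i) follows from \eqref{eq:I-bound}. Part (ii) follows from \eqref{eq:mu-bound} and Lemma~\ref{lem:Sobolev}(i).

	For the rescaled structures \eqref{eq:rescale}, we have at every time
	\begin{equation*}
		\int_Mq_i^{5/2}\,\dd\mu_i\leq\lambda_i^{-1/2}\sup_{t<T}I(t)\longrightarrow0 .
	\end{equation*}
	Hence $q\equiv0$ on every singularity model. The model is therefore K\"ahler, and \eqref{eq:flow} reduces on it to the K\"ahler--Ricci flow. Since (ii) is scale invariant and $\lambda_i\to\infty$, the model is noncollapsed at all scales.

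	Finally, suppose that $T$ is maximal. By Lemma~\ref{lem:Streets-Tian}, we can choose $(x_i,t_i)$ with
	\begin{equation}\label{eq:point-picking}
		\lambda_i:=\mathcal K(x_i,t_i)=\max_{M\times[0,t_i]}\mathcal K\longrightarrow\infty .
	\end{equation}
	The rescaled flows satisfy $\mathcal K\leq1$. By the same lemma, all derivatives of $Rm$ and $J$ are uniformly bounded on compact time intervals. Part (ii) and the curvature bound give a uniform lower bound on the injectivity radius. Hamilton's compactness argument \cite{Hamilton} then produces a singularity model with $\mathcal K\leq1$ everywhere and $\mathcal K=1$ at the base point. Since $\nabla J=0$ on the model, $|Rm|=1$ at that point. This proves Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:TypeI}]
	We use two results of McDuff \cite{McDuff}. First, the set of exceptional classes is unchanged under deformations of the symplectic form. Second, a closed symplectic four-manifold which contains an embedded symplectic sphere of nonnegative self-intersection is a blow-up of a rational or ruled surface, and so has $b^+=1$. The first result and the positivity of the volume give $T\leq T_*$.

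	The model obtained from \eqref{eq:point-picking} is a complete, nonflat, ancient K\"ahler--Ricci flow. It is noncollapsed at all scales and satisfies $|Rm|\leq C/(1+|t|)$. By Naber \cite{Naber} and Cao--Zhang \cite{CaoZhang}, every Ricci flow with these properties has a blow-down which is a nonflat gradient shrinking soliton with bounded curvature. The parallel complex structure passes to this limit. By a diagonal argument, the soliton is itself a singularity model of the original flow. The nonflat complete shrinking gradient K\"ahler--Ricci solitons in complex dimension two are exactly those in (1)--(4); see \cite{CDS,BCCD,LiWang}.

	Each of these surfaces contains an embedded holomorphic sphere of self-intersection $k\in\{-1,0,1\}$. By smooth convergence, there are times $t_i\to T$ and embedded $\omega(t_i)$-symplectic spheres $\Sigma_i\subset M$ with $\Sigma_i^2=k$ and $\mathfrak a(t_i)\cdot\Sigma_i\to0$. The adjunction formula gives $c_1\cdot\Sigma_i=k+2\geq1$. Hence $\mathfrak a(T_i)\cdot\Sigma_i=0$ at the times
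	\begin{equation*}
		T_i=t_i+\frac{\mathfrak a(t_i)\cdot\Sigma_i}{4\pi(k+2)}\longrightarrow T .
	\end{equation*}

	If $k=-1$, then $[\Sigma_i]$ is exceptional, so $T_*\leq T_i$. If $k\geq0$, then $b^+=1$, and $\mathfrak a(T_i)$ is orthogonal to a nonzero class of nonnegative square. This forces $\mathfrak a(T_i)^2\leq0$, so again $T_*\leq T_i$. Letting $i\to\infty$, we obtain $T=T_*$. The last assertion follows from the existence of the spheres $\Sigma_i$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:scalar}]
	Suppose that $T$ is maximal. If the singularity is of Type I, then $T=T_*$ by Corollary~\ref{cor:TypeI}. In this case $M$ contains a symplectic sphere, so it is not aspherical.

	Otherwise, choose $t_i'\to T$ with $(T-t_i')\max_M\mathcal K(\cdot,t_i')\to\infty$, and let $(x_i,t_i)$ maximize $\mathcal K$ on $M\times[0,t_i']$. Then \eqref{eq:point-picking} holds and $\lambda_i(T-t_i)\to\infty$. The resulting nonflat K\"ahler model has $R=s=0$ at all times, so it is Ricci-flat by \eqref{eq:R-evolution}. By Theorem~\ref{thm:main}(ii), it has Euclidean volume growth. A complete Ricci-flat four-manifold with Euclidean volume growth is ALE \cite{BKN,CN}. This proves the first assertion.

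	It remains to exclude such a model when $M$ is aspherical. Let $X$ be a compact core of the model, with $\partial X=S^3/\Gamma$ and $\Gamma\neq1$. Then $X$ embeds in $M$. By the classification of Kronheimer \cite{Kronheimer} and \c{S}uvaina \cite{Suvaina}, $\pi_1(X)$ is finite, and either $b_2(X)>0$ or $\Gamma$ is cyclic. Since $\pi_1(M)$ is torsion-free, the embedding lifts to the contractible universal cover $\widetilde M$.

	The intersection form of $X$ is nondegenerate over $\mathbb Q$, whereas all intersection numbers in $\widetilde M$ vanish. Thus $b_2(X)=0$, and $\Gamma$ is cyclic. Duality in $\widetilde M$ gives $H_1(\widetilde M\setminus X)\cong H^2(X)\cong H_1(X)$. The Mayer--Vietoris sequence then gives
	\begin{equation*}
		\Gamma\cong H_1(\partial X)\cong H_1(X)\oplus H_1(X),
	\end{equation*}
	which is impossible for a nontrivial cyclic group. Hence $T$ is not maximal when $M$ is aspherical.
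\end{proof}

\end{document}
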